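# Fair and Efficient Allocations Without Manipulations When Goods Come in Copies

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of indivisible goods to strategic agents without money. Truthfulness, envy-freeness up to one good (EF1) and Pareto efficiency are incompatible. Psomas and Verma keep the last two properties by weakening truthfulness to non-obvious manipulability. We show that when goods come in copies, truthfulness and EF1 can both be kept exactly, at a vanishing cost in efficiency.

Suppose there are $n$ agents and $q$ types of goods, and each agent receives at most $K$ goods. For additive valuations we give a mechanism that is truthful in expectation and always outputs a feasible EF1 allocation. With probability $1-\varepsilon$, the allocation is Pareto efficient once $O(qK^3\log(nq/\varepsilon)/\varepsilon)$ copies of each type are set aside. This holds for every profile and all supplies. The proof is a black-box reduction from differentially private pricing algorithms to exactly truthful EF1 mechanisms.

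For arbitrary valuations, with $q$ and $K$ fixed and $n$ large, we give a universally truthful EF1 mechanism. It is Pareto efficient up to $\varepsilon n$ copies of each type with probability $1-O(1/n)$. Some loss of efficiency is unavoidable for every $n$.

## 1 Introduction

We consider the problem of dividing indivisible goods fairly and efficiently among agents who may misreport their preferences. The basic results are negative. No deterministic truthful mechanism that allocates all goods is EF1, even for two additive agents [ABCM17]. Randomization does not reconcile truthfulness, EF1 and Pareto efficiency either [BT24].

The usual response is to give up truthfulness. Psomas and Verma [PV22] obtain EF1 and Pareto efficiency with a mechanism that is not obviously manipulable [TM20]. This notion compares only an agent's best and worst cases, so an agent who knows something about the others may still profit from lying.

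In course allocation, where goods come in many copies, the approximate competitive equilibrium of Budish [Bud11] is EF1 and nearly efficient. However, it is truthful only in a large-market limit [AB19], and it may allocate more copies than exist.

In this paper we ask whether the relaxation can be placed entirely on efficiency. That is, we want a mechanism that is *exactly* truthful, *always* feasible, *always* EF1, and almost Pareto efficient.

### 1.1 Our Contribution

We show that such mechanisms exist when the number of copies is large compared with the number of types $q$ and the bundle size $K$. We assume no prior and no regularity of preferences.

The natural approach is to charge each agent prices computed from the other agents' reports. This is truthful, but different agents now face different prices. One report can move an equilibrium a long way, so both EF1 and feasibility can fail. Randomization can make such failures rare. It is less clear how to remove them, since canceling a bad outcome gives agents a reason to influence whether it occurs. We give two ways of removing them.

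Our main result concerns additive valuations (Theorem 2). We first fix a truthful *fractional* allocation, in which each agent shops at random prices drawn without her report. If the price algorithm is differentially private, almost all of this fractional allocation can be realized by outcomes in which everybody faces the same prices. These outcomes are EF1. The remainder is small enough to be handed out one good per agent, which is EF1 as well. This gives a black-box reduction (Theorem 3). Combined with the exponential mechanism, it loses only $O(\log n)$ copies of each type for fixed $q$, $K$ and failure probability.

We then drop additivity and strengthen the incentive guarantee to universal truthfulness (Theorem 4). Here a bundle cannot be delivered one good at a time. Instead we prove that some approximate equilibrium is joined to prohibitively high prices by a connected set of prices at which demand stays within supply (Lemma 3). The mechanism rounds the reported profile to a random grid cell and posts that cell's equilibrium. Near the boundary of the cell, it raises prices along this set, in steps small enough to preserve EF1.

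Finally, for every $n\ge 2$ the loss cannot be removed altogether (Theorem 1).

| Valuations | Incentives | Fairness | Efficiency | Existence |
|---|---|---|---|---|
| Additive | Not obviously manipulable | EF1 | Exact | ✓ [PV22] |
| Additive | Truthful in expectation | EF1 | Exact | ✗ [BT24], Theorem 1 |
| Additive | Truthful in expectation | EF1 | Up to $O(\log n)$ copies, w.p. $1-\varepsilon$ | ✓ Theorem 2 |
| Arbitrary | Universally truthful | EF1 | Up to $\varepsilon n$ copies, w.p. $1-O(1/n)$ | ✓ Theorem 4 |

*Table 1: Existence of mechanisms. In the last two rows, $q$, $K$ and $\varepsilon$ are fixed.*

Our results have three limitations.

- The efficiency guarantees say nothing when every good is unique.
- The mechanisms leave goods unallocated. In particular, we do not settle whether a truthful-in-expectation EF1 mechanism that allocates all goods exists for three or more agents.
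- We make no claims about running time, and the market size required by Theorem 4 grows very quickly with $q$ and $K$.

### 1.2 Related work

Bu and Tao [BT24] give a truthful-in-expectation EF1 mechanism for two additive agents, and weaker envy guarantees for more agents. They also combine truthfulness, EF1 and Pareto efficiency for bi-valued utilities, and rule this out for tri-valued utilities. Babaioff, Feige and Manaker Morag [BFM26] and Ma, Tao and Wang [MTW26] study maximin share guarantees under truthfulness in expectation. Other works relax truthfulness to Bayesian incentive compatibility [GPTV23] or to a bounded incentive ratio [TY23]. For divisible goods, Cole, Gkatzelis and Goel [CGG13] discard resources to obtain truthfulness. One of their mechanisms is nearly optimal when all goods are in high demand.

The closest work is on large markets. The use of nearly equal budgets to obtain EF1 and maximin share guarantees is due to Budish [Bud11], and Lemmas 1 and 2 adapt his arguments. Hashimoto [Has18] approximates such mechanisms by exactly truthful and feasible ones, which inherit fairness only asymptotically. Nguyen, Teytelboym and Vardi [NTV23] give an online mechanism that is group-strategyproof up to one object and EF1 for almost all agents. Our mechanisms are exactly truthful, and they are EF1 for all agents, at all profiles and in all realizations.

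We borrow several tools. The exponential mechanism, and the link between privacy and approximate truthfulness, are due to McSherry and Talwar [MT07]. Private prices are used for allocation in [HHRRW14]. Nissim, Smorodinsky and Tennenholtz [NST12] obtain exact truthfulness by mixing a private mechanism with an auxiliary one. Rounding to a randomly shifted grid follows the consensus estimates of Goldberg and Hartline [GH03], and measuring the distance to an unstable input follows Dwork and Lei [DL09].

## 2 Preliminaries

There are $n\ge2$ agents and $q$ types of goods. Type $g$ has $s_g\ge1$ identical copies.

**Allocations.** A *bundle* is a vector $x\in\mathbb Z_{\ge0}^q$, and $e_g$ is the bundle consisting of one copy of $g$. A public family $\mathcal X$ lists the *permissible* bundles. It is downward closed, it contains every $e_g$, and its members have at most $K$ goods. For example, $\mathcal X$ may consist of all bundles of at most $K$ goods, or of all schedules of at most $K$ distinct courses. We write $B=(q+1)^K$, so $|\mathcal X|\le B$. An *allocation* is a tuple $(x_1,\dots,x_n)\in\mathcal X^n$ with $\sum_i x_i\le s$.

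**Preferences.** Agent $i$ has a private valuation $v_i:\mathcal X\to\mathbb R_{\ge0}$ with $v_i(0)=0$. It is *additive* if $v_i(x)=\sum_g v_{i,g}x_g$ for all $x\in\mathcal X$.

**Notions of incentive compatibility.** A mechanism maps reported valuations to a distribution over allocations. It is *truthful in expectation* if, for all reports of the others, honest reporting maximizes an agent's expected value. It is *universally truthful* if it is a report-independent distribution over deterministic truthful mechanisms.

**Notions of efficiency.** An allocation is *Pareto efficient* if no allocation is weakly better for all agents and strictly better for some agent. It is *Pareto efficient up to $\Delta$ copies* if it becomes Pareto efficient after at most $\Delta$ unallocated copies of each type are deleted from the supply.

**Notions of fairness.** An allocation is *EF1* if, for all $i,j$ with $x_j\neq0$, there is a good $g$ in $x_j$ with $v_i(x_i)\ge v_i(x_j-e_g)$. A mechanism is EF1 if every allocation it can output is EF1. The *1-out-of-$\ell$ maximin share* of agent $i$ is the maximum of $\min_t v_i(y_t)$ over all $y_1,\dots,y_\ell\in\mathcal X$ with $\sum_t y_t\le s$.

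**Prices.** Price vectors lie in $[0,2]^q$ and budgets lie in $[1,2)$. For an agent with budget $b_i$, a bundle $x\in\mathcal X$ is *affordable* at $p$ if $p\cdot x\le b_i$. It is *optimal* if it has the highest value among the affordable bundles. Let $D_i(p)$ be the set of cheapest optimal bundles. Agent $i$ is *marginal* at $p$ if $p\cdot x=b_i$ for some $x\in\mathcal X$.

To *withhold* a type means to fix its price at $2$, so that nobody can afford it, and to run the mechanism on the remaining types.

## 3 Fair Mechanisms

Our mechanisms output two kinds of allocations. In the first kind, every agent receives at most one good. These allocations are clearly EF1. In the second kind, agents shop with similar budgets at similar prices.

**Lemma 1.** *Let $x_i$ be optimal for agent $i$ at prices $p$, and let $x_j\neq 0$ be affordable for agent $j$ at prices $p'$. If*
$$(1-1/K)\,b_j+K\|p-p'\|_\infty\le1,$$
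*then $v_i(x_i)\ge v_i(x_j-e_g)$ for some good $g$ in $x_j$.*

*Proof.* Let $g$ be a most expensive good of $x_j$ at $p'$. Since $x_j$ has at most $K$ goods, $p'\cdot(x_j-e_g)\le(1-1/K)b_j$. Hence $p\cdot(x_j-e_g)\le1\le b_i$. The bundle $x_j-e_g$ is permissible, so it is affordable for $i$, and $x_i$ is at least as valuable. ∎

## 4 Efficient Mechanisms

We first show that exact efficiency is out of reach, however many agents there are. For two agents this is known [BT24]. We include a short argument with two types of goods.

**Theorem 1.** *Let $q=2$, $s=(1,10)$, and let all bundles of at most $11$ goods be permissible. For every $n\ge2$, no mechanism for additive valuations is truthful in expectation, EF1, and always Pareto efficient.*

*Proof.* Call the unique good $a$, and call the ten copies *tokens*. Agents 1 and 2 value each token at $1$. They value $a$ at $\theta_1\in\{1,3,5\}$ and $\theta_2\in\{2,4,6\}$, respectively. All other agents value nothing, so by efficiency agents 1 and 2 receive all the goods.

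Suppose that $a$ goes to the one of these two agents with the lower value $\theta\le5$. By EF1, the other agent holds at least five tokens. Exchanging $\theta$ tokens for $a$ is then a Pareto improvement. So $a$ always goes to the agent with the higher value.

Let $d(\theta_1,\theta_2)$ be agent 1's expected number of tokens. By truthfulness, an agent cannot change her expected number of tokens without changing who receives $a$. Therefore
$$d(1,2)=d(1,6)=d(5,6),\qquad d(5,4)=d(5,2)=d(3,2).$$
At $(5,4)$, agent 2 does not gain by reporting $6$, so $d(5,6)\ge d(5,4)+4$. It follows that $d(1,2)\ge d(3,2)+4$. But then, at $(3,2)$, agent 1 gains by reporting $1$. ∎

Approximate efficiency will follow from approximate market clearing.

**Lemma 2.** *Let $(x_i)$ be an allocation with $x_i\in D_i(p)$ for all $i$. Suppose that at most $\Delta$ copies of each positively priced type are unallocated. Then the allocation is Pareto efficient up to $\Delta$ copies. Moreover, every agent receives at least her 1-out-of-$\ell$ maximin share for every integer $\ell\ge\sum_i b_i+2q\Delta$.*

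*Proof.* Delete the unallocated copies of positively priced types. The remaining supply costs exactly $\sum_i p\cdot x_i$.

If $v_i(y)>v_i(x_i)$, then $y$ is unaffordable, so $p\cdot y>p\cdot x_i$. If $v_i(y)=v_i(x_i)$, then $y$ is either unaffordable or optimal, so $p\cdot y\ge p\cdot x_i$. A Pareto improvement would therefore cost more than the remaining supply.

For the second claim, $p\cdot s\le\sum_i b_i+2q\Delta\le\ell$. So among any $\ell$ bundles that fit in the supply, one costs at most $1$ and is affordable for every agent. ∎

The next lemma supplies the prices. Its first part is an approximate equilibrium theorem in the style of [Bud11] that allows indifferences. Its second part, which we need in Section 6, says that the equilibrium can be reached continuously without creating much excess demand.

**Lemma 3.** *Fix arbitrary valuations, budgets, and a target $\sigma\in\mathbb R^q_{\ge0}$. Suppose that at most $r$ agents are marginal at any one price vector, and let $E=K(q+r)$.*

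1. *There are prices $p^*$ and bundles $x_i\in D_i(p^*)$ such that $\sum_i x_{i,g}\le\sigma_g+E$ for all $g$, and $\sum_i x_{i,g}\ge\sigma_g-E$ whenever $p^*_g>0$.*
2. *These prices can be chosen in a compact connected set $\Gamma\subseteq[0,2]^q$ that contains $(2,\dots,2)$ and has the following property. For every $p\in\Gamma$ there are bundles $x_i\in D_i(p)$ with $\sum_i x_{i,g}\le\sigma_g+E$ for all $g$.*

We defer the proof to Appendix A.

## 5 Fair and Efficient Mechanisms

In this section all valuations are additive. The following theorem is our main result.

**Theorem 2.** *For all $n,q,K$, all supplies, and every $\varepsilon\in(0,1]$, there is a mechanism that is truthful in expectation and EF1 and has the following property. At every profile, with probability at least $1-\varepsilon$, its output is Pareto efficient up to*
$$\Delta^*=O\!\left(\frac{qK^3\log(nq/\varepsilon)}{\varepsilon}\right)$$
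*copies, and every agent receives at least her 1-out-of-$\lceil n+1+2q\Delta^*\rceil$ maximin share.*

For example, fix $q$ and $K$, let every supply be $\Omega(n)$, and take $\varepsilon=n^{-1/2}$. Then both the failure probability and the fraction of goods set aside are $\tilde O(n^{-1/2})$.

### 5.1 The Reduction

Fix budgets $b_i\in[1,1+1/K)$ and a finite set $\mathcal P$ of price vectors. A *pricing algorithm* specifies two things.

- For every profile $v$, it gives a distribution $\pi_v$ on $\mathcal P$. For every profile $v_{-i}$ of the agents other than $i$, it gives a distribution $\pi_{v_{-i}}$ on $\mathcal P$.
- For every $v$ and $p\in\mathcal P$, it gives bundles $x_i(v,p)$, each optimal for agent $i$ at $p$.

The algorithm is *$\eta$-private* if, for all $v$, $i$ and $p$,
$$e^{-\eta}\pi_v(p)\le\pi_{v_{-i}}(p)\le e^{\eta}\pi_v(p).$$
Let $F(v)$ be the set of prices $p$ with $\sum_i x_i(v,p)\le s$. The algorithm is *$\zeta$-safe* if $\pi_v(F(v))\ge1-\zeta$ for all $v$.

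**Theorem 3.** *Let $\varepsilon\in(0,1]$, $\eta=\varepsilon/(8K)$ and $\zeta=\varepsilon/(8nK)$. Given an $\eta$-private and $\zeta$-safe pricing algorithm, Mechanism 1 is well defined, EF1 and truthful in expectation. For each $p\in F(v)$, its Case I selects $p$ with probability $(1-\varepsilon/2)e^{-\eta}\pi_v(p)$.*

---

**Mechanism 1: Black-box reduction**

*Input:* reported valuations $v$, and a pricing algorithm. Set $\rho=\varepsilon/2$.

For each agent $i$, compute the *residual*
$$r_i=(1-\rho)\sum_{p\in\mathcal P}\Big(\pi_{v_{-i}}(p)-e^{-\eta}\pi_v(p)\,\mathbf 1[p\in F(v)]\Big)\,x_i(v,p).$$

- *Case I.* For each $p\in F(v)$, with probability $(1-\rho)e^{-\eta}\pi_v(p)$, give every agent $i$ the bundle $x_i(v,p)$.
- *Case II.* With probability $\rho$, draw an allocation in which every agent receives at most one good, and agent $i$ receives type $g$ with probability $r_{i,g}/\rho$.
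- *Case III.* With the remaining probability, allocate nothing.

---

Case I has total probability at most $1-\rho$, so the three cases form a distribution. We must check that the lottery in Case II exists.

**Lemma 4.** *The residuals are nonnegative. They satisfy $\sum_g r_{i,g}\le\rho$ for every agent $i$, and $\sum_i r_{i,g}\le\rho s_g$ for every type $g$. Consequently, the lottery in Case II exists.*

*Proof.* By privacy, every coefficient in the definition of $r_i$ is nonnegative. The coefficients inside the sum add up to
$$1-e^{-\eta}\pi_v(F(v))\le\eta+\zeta.$$
Every bundle has at most $K$ goods, so $\sum_g r_{i,g}\le K(\eta+\zeta)\le\rho$.

Now fix a type $g$. For $p\in F(v)$, each agent's coefficient is at most $(e^\eta-e^{-\eta})\pi_v(p)$, and the total demand for $g$ is at most $s_g$. For $p\notin F(v)$, each coefficient is at most $e^\eta\pi_v(p)$, and the total demand is at most $nK$. Since $\eta\le1/8$ and $s_g\ge1$,
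$$\sum_i r_{i,g}\le(e^\eta-e^{-\eta})s_g+e^\eta\zeta nK\le\frac52\eta s_g+\frac32\cdot\frac\varepsilon8\le\frac{5\varepsilon}{16}s_g+\frac{3\varepsilon}{16}s_g=\rho s_g .$$

Thus $r/\rho$ lies in the polytope
$$\Big\{z\ge0:\ \sum_g z_{i,g}\le1\ \ \forall i,\quad \sum_i z_{i,g}\le s_g\ \ \forall g\Big\}.$$
This is a bipartite matching polytope with integer capacities, so its vertices are integral. Writing $r/\rho$ as a convex combination of vertices gives the lottery. ∎

*Proof of Theorem 3.* All outputs are feasible. In Case I, all agents receive optimal bundles at common prices, and $(1-1/K)(1+1/K)<1$. So the output is EF1 by Lemma 1. In Cases II and III, nobody receives more than one good.

Adding the contributions of Cases I and II, the expected bundle of agent $i$ is exactly
$$(1-\rho)\sum_{p\in\mathcal P}\pi_{v_{-i}}(p)\,x_i(v,p).$$
By additivity, her expected value depends only on this vector. The weights $\pi_{v_{-i}}(p)$ do not depend on her report. Whatever she reports, $x_i(v,p)$ is affordable for her at $p$, and when she is honest it is optimal. So honest reporting maximizes every term of the sum. ∎

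### 5.2 Establishing the main result

It remains to construct a private pricing algorithm that nearly clears the market.

*Proof of Theorem 2.* Let $\eta$ and $\zeta$ be as in Theorem 3, and set
$$\Delta=2qK+\frac{2K}{\eta}\ln\frac{(5nB^2)^q}{\zeta}=O\!\left(\frac{qK^3\log(nq/\varepsilon)}{\varepsilon}\right).$$
Withhold every type with $s_g<\Delta$. From now on $g$ ranges over the remaining types, and $\sigma_g=s_g-\Delta\ge0$.

*Budgets.* Choose budgets in $\big(1,\,1+\min\{1/K,1/n\}\big)$ that are linearly independent over $\mathbb Q$. Then at most $q$ agents are marginal at any price vector. Indeed, any $q+1$ bundles satisfy a nontrivial rational linear relation, and their prices satisfy the same relation.

*Candidate prices.* Consider the affine functions $p\cdot x-b_i$ and $p\cdot x-p\cdot y$, for all agents $i$ and all $x,y\in\mathcal X$. There are $H\le nB+B^2$ of them. By the standard count of the faces of a hyperplane arrangement, the number of their sign patterns is at most
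$$\sum_{j\le q}2^j\binom Hj\le(2H+1)^q\le(5nB^2)^q.$$
Let $\mathcal P$ contain one price vector for each sign pattern that occurs in the price box. This set does not depend on the reports. For any reports, the sign pattern of $p$ determines every set $D_i(p)$. It also determines which prices are zero, as one sees by taking $x=e_g$ and $y=0$.

*The distribution.* The *error* of a demand vector $X$ at $p$ is the least $t\ge0$ such that $X_g\le\sigma_g+t$ for all $g$, and $X_g\ge\sigma_g-t$ whenever $p_g>0$. Let $\mathrm{err}_v(p)$ be the least error of $\sum_i x_i$ over all choices $x_i\in D_i(p)$, and let $(x_i(v,p))_i$ attain it. Define $\mathrm{err}_{v_{-i}}(p)$ in the same way with agent $i$ left out. For $w=v$ and $w=v_{-i}$, put
$$\pi_w(p)\ \propto\ \exp\!\Big(-\frac{\eta}{2K}\,\mathrm{err}_w(p)\Big).$$

*Privacy.* Adding or removing one bundle changes an error by at most $K$. Hence $|\mathrm{err}_v(p)-\mathrm{err}_{v_{-i}}(p)|\le K$. Each weight, and therefore also the normalizing constant, changes by a factor of at most $e^{\eta/2}$. So the algorithm is $\eta$-private.

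*Safety.* By Lemma 3(1) with $r=q$, some price vector has error at most $2qK$. The member of $\mathcal P$ with the same sign pattern has the same error. Let $G=\{p\in\mathcal P:\mathrm{err}_v(p)\le\Delta\}$. Then
$$\pi_v(\mathcal P\setminus G)\le|\mathcal P|\exp\!\Big(-\frac{\eta}{2K}(\Delta-2qK)\Big)\le\zeta .$$
For $p\in G$, the demand for each type is at most $\sigma_g+\Delta=s_g$. So $G\subseteq F(v)$, and the algorithm is $\zeta$-safe.

*Conclusion.* By Theorem 3, Mechanism 1 is EF1 and truthful in expectation. Its Case I selects a price vector in $G$ with probability at least $(1-\varepsilon/2)e^{-\eta}(1-\zeta)\ge1-\varepsilon$. In that event, at most $2\Delta$ copies of each positively priced type are unallocated, and this includes the withheld types. Since $\sum_i b_i\le n+1$, Lemma 2 proves the theorem with $\Delta^*=2\Delta$. ∎

## 6 Beyond Additive Valuations

Mechanism 1 relies on additivity to deliver the residual one good at a time. We now allow arbitrary valuations, including complementarities. We also require truthfulness to hold even if the agents see the mechanism's random choices before reporting.

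**Theorem 4.** *For all $q,K$ and $\varepsilon\in(0,1]$, there are constants $n_0$ and $c$ with the following property. For all $n\ge n_0$, all supplies and arbitrary valuations, there is a universally truthful EF1 mechanism whose output, at every profile, is Pareto efficient up to $\varepsilon n$ copies with probability at least $1-c/n$.*

### 6.1 The Mechanism

**Parameters.** Set
$$C=\lceil16KB/\varepsilon\rceil,\qquad \gamma=\frac1{10K^2C},\qquad L=(2/\gamma)^q+1 .$$
Split the agents into $C$ fixed *classes*, each of size at most $\lceil n/C\rceil$. Agents in class $t\in\{1,\dots,C\}$ have budget $1+t/(2KC)$.

An agent's *label* consists of her class and the weak order that her report induces on $\mathcal X$. Let $d$ be the number of possible labels. It is bounded in terms of $q$, $K$ and $\varepsilon$. Set
$$R=B\lceil n/C\rceil,\qquad W=\Big\lfloor\frac{\varepsilon n}{8Kd}\Big\rfloor,\qquad \Delta=K(q+2R+dW).$$
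Then $\Delta\le\varepsilon n/4+Kq+2KB$. Choose $n_0$ so that $W\ge1$ and $\Delta\le\varepsilon n/2$ for all $n\ge n_0$. Withhold the types with $s_g<\Delta$, and put $\sigma_g=s_g-\Delta$ for the others.

Call an agent *irregular* at $p$ if her budget is within $2K\gamma$ of $p\cdot x$ for some $x\in\mathcal X$. Distinct budgets differ by at least $1/(2KC)>4K\gamma$. So each bundle makes at most one class irregular, and at most $R$ agents are irregular at any $p$. In particular, Lemma 3 applies with $r=R$.

**Lemma 5.** *For every profile there are price vectors $p^0=(2,\dots,2),\ p^1,\dots,\ p^L=p^*$ in the set $\Gamma$ of Lemma 3, with $\|p^\ell-p^{\ell-1}\|_\infty\le2\gamma$ for all $\ell$.*

*Proof.* Tile the price box with at most $(2/\gamma)^q$ closed cubes of side $\gamma$. Since $\Gamma$ is connected, the cubes that meet $\Gamma$ have a connected intersection graph. Take a simple path in this graph from a cube containing $(2,\dots,2)$ to a cube containing $p^*$. Pick a point of $\Gamma$ in each cube of the path. Add the two endpoints, and repeat $p^*$ as needed to reach length $L$. ∎

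**Cells.** Let $N\in\mathbb Z^d$ count the agents with each label, and let $N^{-i}$ be the same count without agent $i$. Partition $\mathbb Z^d$ into cubic *cells* with $W$ lattice points per side, using a shift drawn uniformly from $\{0,\dots,W-1\}^d$. This shift is the mechanism's only randomness.

The *depth* of $y\in\mathbb Z^d$ is its $\ell_\infty$ distance to the nearest lattice point outside its cell. The *level* of $y$ is $\min\{L,\mathrm{depth}(y)-1\}$.

Consider a cell that contains the count vector of some $n$-agent profile. Before seeing the reports, fix one such profile as the cell's *representative*, together with its sequence $p^0,\dots,p^L$ from Lemma 5.

---

**Mechanism 2**

1. For each agent $i$, let $\ell_i$ be the level of $N^{-i}$.
2. If $\ell_i=0$, agent $i$ faces the prices $(2,\dots,2)$. Otherwise she faces the prices $p^{\ell_i}$ of the cell containing $N^{-i}$.
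3. Give every agent an optimal bundle at her own prices, breaking ties as in Lemma 7.

---

### 6.2 Analysis

**Lemma 6.** *Suppose that $\ell_i\ge1$ for some $i$. Then $N$ and all the vectors $N^{-j}$ lie in one cell. Moreover, there is an $\ell\ge1$ such that every agent has level $\ell-1$ or $\ell$.*

*Proof.* The vector $N$ and the vectors $N^{-j}$ are pairwise at $\ell_\infty$ distance at most $1$. Since $N^{-i}$ has depth at least $2$, they all lie in its cell. Within a cell, depth is 1-Lipschitz, so any two levels differ by at most $1$. Take $\ell$ to be the largest level. ∎

In particular, the cell used in Step 2 has a representative, whatever agent $i$ reports. If all levels are $0$, nobody can afford any good and the allocation is empty. The next lemma handles the other case.

**Lemma 7.** *In the situation of Lemma 6, the agents can be given optimal bundles that form a feasible allocation. If all levels equal $L$, this can be done so that $x_i\in D_i(p^*)$ for all $i$, and at most $2\Delta$ copies of each positively priced type are unallocated.*

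*Proof.* Take the bundles that Lemma 3 assigns to the representative profile at $p^\ell$. If $\ell=L$, take those from part 1 of that lemma.

The vector $N$ and the representative's count vector differ by less than $W$ in each coordinate. So all but at most $dW$ of the actual agents can be matched to distinct agents of the representative with the same label.

If a matched agent is not irregular at $p^\ell$, give her the bundle of her partner. This bundle lies in $D_i(p^\ell)$, because the two agents have the same weak order and the same budget. It is also optimal for her at $p^{\ell-1}$. Indeed, the price of every bundle changes by at most $2K\gamma$ between the two vectors, so she can afford the same bundles at both.

Give each of the remaining agents, of whom there are at most $dW+R$, a bundle from $D_i(p^{\ell_i})$.

For each type, the resulting demand differs from the representative's demand by at most $K(dW+R)$. By Lemma 3, it is at most
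$$\sigma_g+K(q+R)+K(dW+R)=\sigma_g+\Delta=s_g .$$
If all levels equal $L$, then every agent has received a bundle from $D_i(p^*)$. The same comparison shows that the demand for a positively priced type that is not withheld is at least $\sigma_g-\Delta=s_g-2\Delta$. A withheld type has fewer than $\Delta$ copies. ∎

*Proof of Theorem 4.* Feasibility follows from Lemma 7.

*Truthfulness.* Fix the shift. Agent $i$'s prices depend only on $N^{-i}$, and her budget is fixed. Every report gives her an affordable bundle, and the honest report gives her an optimal one. So the mechanism is truthful for every shift.

*Fairness.* By Lemmas 5 and 6, the prices of any two agents differ by at most $2\gamma$ in each coordinate. We have
$$\Big(1-\frac1K\Big)\Big(1+\frac1{2K}\Big)+2K\gamma\le1-\frac1{2K}+\frac1{5KC}\le1 .$$
By Lemma 1, the allocation is EF1.

*Efficiency.* In each coordinate, the position of $N$ within its cell is uniform over $W$ values. By a union bound, $N$ has depth at least $L+2$ with probability at least $1-2d(L+1)/W$. This is at least $1-c/n$ for a constant $c$ depending only on $q$, $K$ and $\varepsilon$. In that event, every $N^{-i}$ has level $L$. By Lemmas 7 and 2, the allocation is then Pareto efficient up to $2\Delta\le\varepsilon n$ copies. ∎

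## A Missing proofs

We use two classical results.

**Fact 1** ([Bro60], extended to correspondences in [Mas74]). *Let $Y\subseteq\mathbb R^k$ be nonempty, compact and convex. Let $\Phi$ be a correspondence from $[0,1]\times Y$ to $Y$ with closed graph and nonempty convex values. Then $\{(t,y):y\in\Phi(t,y)\}$ contains a connected set that meets both $\{0\}\times Y$ and $\{1\}\times Y$.*

**Fact 2** (Shapley–Folkman; see [Sta69]). *Let $S_1,\dots,S_n\subseteq\mathbb R^q$. Every $z\in\sum_i\operatorname{conv}S_i$ can be written as $\sum_i z_i$, where $z_i\in\operatorname{conv}S_i$ for all $i$, and $z_i\in S_i$ for all but at most $q$ indices.*

*Proof of Lemma 3.* If agent $i$ is marginal at $p$, let $S_i(p)$ be the set of all her affordable bundles. Otherwise, let $S_i(p)=D_i(p)$. These sets are nonempty.

We claim that $S_i(p')\subseteq S_i(p)$ for all $p'$ sufficiently close to $p$. Since $\mathcal X$ is finite, every bundle that is unaffordable at $p$ stays unaffordable nearby. This proves the claim when $i$ is marginal at $p$. If $i$ is not marginal at $p$, then she is not marginal nearby, and her set of optimal bundles does not change. An optimal bundle that is not cheapest at $p$ is not cheapest nearby either, so the claim holds again. It follows that $Z(p)=\sum_i\operatorname{conv}S_i(p)$ has closed graph and nonempty convex values.

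Let $Y=[0,2]^q\times[0,nK]^q$. Define $\Phi(t,(p,z))$ to be the set of pairs $(p',z')$ with $z'\in Z(p)$ and
$$p'_g=\min\big\{2,\ \max\{2t,\ p_g+z_g-\sigma_g\}\big\}\qquad\text{for all }g.$$
By Fact 1, there is a connected set of fixed points $(t,p,z)$ that meets both $t=0$ and $t=1$. The set of all fixed points is closed, so by taking the closure we may assume that this connected set is compact. Let $\Gamma$ be its projection to the price coordinates.

Every fixed point satisfies $z\le\sigma$. Indeed, suppose $z_g>\sigma_g$. Then $p'_g=p_g$ forces $p_g=2$. No affordable bundle contains $g$ at that price, so $z_g=0\le\sigma_g$, a contradiction.

A fixed point with $t=1$ has $p=(2,\dots,2)$. At a fixed point with $t=0$, the inequality $z_g<\sigma_g$ forces $p_g=0$. Let $p^*$ be the prices at such a point of our connected set. Then $z_g=\sigma_g$ whenever $p^*_g>0$.

Finally, take any fixed point $(t,p,z)$, and write $z=\sum_i z_i$ as in Fact 2. Apart from at most $q$ exceptional agents and at most $r$ marginal agents, we have $z_i\in D_i(p)$. For each of these at most $q+r$ agents, replace $z_i$ by an arbitrary member of $D_i(p)$. Each replacement changes each coordinate of the sum by at most $K$. The resulting bundles $x_i\in D_i(p)$ therefore satisfy
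$$\Big\|\sum_i x_i-z\Big\|_\infty\le K(q+r)=E.$$
Both parts of the lemma follow. ∎
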